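\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Cohen--Macaulay actions on positively curved manifolds}
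\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act effectively and isometrically on a closed simply-connected manifold of positive sectional curvature. Assume that its rank is at least five if the dimension is even, and at least six if it is odd. We prove that the action is Cohen--Macaulay if and only if the manifold is rationally elliptic, if and only if it has the rational cohomology ring of a sphere or of a complex or quaternionic projective space. In even dimensions the bound on the rank is optimal. The Cohen--Macaulay property enters only through the condition that equivariant cohomology has depth at least four.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find out what the commutative algebra of an isometric action says about a positively curved manifold. We show that a fixed lower bound on the depth of equivariant cohomology, independent of the dimension of the manifold, determines the rational cohomology ring. All cohomology is taken with rational coefficients.

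\vspace{3mm}

An action of a compact connected Lie group $G$ on a closed manifold $M$ is \emph{equivariantly formal} if $H_G^*(M)$ is free over $H^*(\B G)$. It is \emph{Cohen--Macaulay} if the depth of this module equals its Krull dimension, which is the largest rank of an isotropy group. The second notion, studied in \cite{GT,GR}, agrees with the first if a maximal torus has a fixed point, and it remains meaningful if there is none. Actions of cohomogeneity at most one on manifolds are Cohen--Macaulay \cite{GM}. Amann and Zarei \cite{AZ} showed that this fails for Alexandrov spaces, even in positive curvature.

For manifolds they proposed that isometric actions in positive curvature should be equivariantly formal \cite[Conjecture 1.1]{AZ}, and they pointed to the Cohen--Macaulay property as the way to approach this. Their motivation is that, in even dimensions, the statement would follow from the Hopf conjecture on the Euler characteristic together with the Bott--Grove--Halperin conjecture on rational ellipticity. Counterexamples to the former have now been announced \cite{GFL,LP}, but it does hold in the presence of a $3$-torus action \cite{NW}. In odd dimensions the proposal has to be read as asking for the Cohen--Macaulay property, and even then it fails for circle actions (Example \ref{E:AW}).

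We determine which actions of large rank have this property. Let us say that a space is \emph{standard} if it has the rational cohomology ring of a sphere, of $\CP^m$ or of $\HP^m$, where $m\geq0$.

\begin{theorem}\label{T:A}
Let a compact connected Lie group $G$ act effectively and isometrically on a closed simply-connected manifold $M$ of positive sectional curvature. If the $H^*(\B G)$-module $H_G^*(M)$ has Krull dimension at least five and depth at least four, then $M$ is standard.
\end{theorem}

\begin{theorem}\label{T:B}
Let a compact connected Lie group $G$ act effectively and isometrically on a closed simply-connected manifold $M^n$ of positive sectional curvature. Suppose that $\rank G\geq5$ if $n$ is even, and that $\rank G\geq6$ if $n$ is odd. Then the following are equivalent.
\begin{enumerate}
\item The action is Cohen--Macaulay.
\item $\depth H_G^*(M)\geq4$.
\item $M$ is rationally elliptic.
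\item $M$ is standard.
\end{enumerate}
If $n$ is even, they are also equivalent to equivariant formality.
\end{theorem}

Thus, in this range, the Cohen--Macaulay form of the conjecture of Amann and Zarei is \emph{equivalent} to the Bott--Grove--Halperin conjecture, and either one yields a complete rational classification. We do not prove these conjectures. Theorem \ref{T:B} does apply unconditionally to all positively curved metrics on manifolds known to be rationally elliptic, such as the underlying manifolds of biquotients or of cohomogeneity one actions.

\begin{rem}
The Wallach space $W^{24}=\mathrm{F}_4/\mathrm{Spin}(8)$ shows that the number five in both theorems is optimal. In odd dimensions we do not know whether rank five suffices; rank four does not. See Example \ref{E:sharp}.
\end{rem}

The closest earlier result is due to Kennard, Wiemeler and Wilking \cite{KWW}. They proved that an even-dimensional positively curved manifold with vanishing odd Betti numbers and $T^7$-symmetry is standard. Work of Nienhaus \cite{Ni} lowers the rank to six. Before that, Goertsches and Wiemeler \cite{GW} had treated $\mathrm{GKM}_3$ actions. Theorem \ref{T:B} reaches the optimal rank in even dimensions, replaces freeness by a fixed bound on the depth, and covers odd dimensions, where there need not be any fixed point.

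\vspace{3mm}

Let us outline the proofs. The main geometric input is the theorem of Nienhaus and Wulle \cite{NW} on fixed point components of $3$-tori. By localization, it describes equivariant cohomology away from a subset of dimension two in the Lie algebra of a maximal torus. Depth four is what is needed to extend across such a subset, as in Hartshorne's connectedness theorem \cite{Har}. In odd dimensions this quickly leads to the result.

In even dimensions we follow \cite{GW,KWW} in reconstructing $M$ from its low-dimensional orbit strata, in the spirit of Chang and Skjelbred \cite{CS}. Two difficulties arise in rank five. First, \cite{NW} leaves open the possibility of fixed point components of type $S^2\times\HP^j$. We exclude them by means of the remaining symmetry. Second, we control the strata only up to codimension two in the torus. We show that this suffices, by filtering equivariant cohomology with quotients that are free of rank one. It follows that $H^*(M)$ has a single generator. Bounds on the degree of such a generator under large torus actions are a classical theme \cite{Hs}; the bound we need comes from the incidence theorem of Edelstein and Kelly \cite{EK}.

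\vspace{3mm}

\noindent\textbf{Structure of the article.} Sections \ref{S:depth} and \ref{S:curv} collect the algebraic and geometric tools. Section \ref{S:odd} treats odd dimensions. Section \ref{S:prod} excludes the product type, and Section \ref{S:rec} contains the reconstruction theorem. The main theorems are proved in Section \ref{S:proof}, and Section \ref{S:ex} discusses their hypotheses.

\section{Equivariant cohomology and depth}\label{S:depth}

We refer to \cite{AP} for equivariant cohomology and to \cite{BH} for commutative algebra. Let $T$ be a torus of rank $r$ acting smoothly and effectively on a closed connected orientable manifold $M$. We write
\[
R=H^*(\B T),\qquad A=H_T^*(M).
\]
A \emph{linear form} is an element of $H^2(\B T)$, viewed as a function on the Lie algebra of $T$. Degrees are always cohomological. For a class $a$ and a fixed point $v$ we denote by $a(v)\in R$ the restriction of $a$ to $v$.

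For a space $\Pi$ of linear forms let $T_\Pi$ be the subtorus whose Lie algebra is annihilated by $\Pi$. A \emph{$\Pi$-face} is a component of $M^{T_\Pi}$. If $\Pi$ is spanned by $\lambda\neq0$, we speak of a \emph{$\lambda$-face}. Faces are closed, orientable, $T$-invariant and of even codimension. For a $\Pi$-face $N$ we have
\[
H_T^*(N)=H^*_{T/T_\Pi}(N)\otimes_{\Sym\Pi}R .
\]
For a prime $\pp\subset R$ let $\Pi(\pp)$ be the space of linear forms in $\pp$. The localization theorem states that
\begin{equation}\label{Eq:loc}
A_\pp\cong\prod_N H_T^*(N)_\pp,
\end{equation}
where $N$ runs through the $\Pi(\pp)$-faces. Note that $\dim\Pi(\pp)\leq\hgt\pp$. We call $\pp$ \emph{large} if $\dim R/\pp\geq3$, and \emph{small} otherwise. If $\pp$ is large, then $T_{\Pi(\pp)}$ has rank at least three.

\begin{lem}\label{L:depth}
Let $B\to W$ be a map of finitely generated $R$-modules which is injective at all large primes. Suppose that $B$ is graded of depth at least four, and that $W$ has no small associated prime. Then the map is injective, and $w\in W$ lies in $B$ as soon as it lies in $B_\pp$ for all large $\pp$.
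\end{lem}

\begin{proof}
By the Auslander--Buchsbaum formula, $\depth B_\pp\geq\depth B-\dim R/\pp\geq2$ for small $\pp$. So $B$ has no small associated prime, and the kernel vanishes. Put $C=B+Rw$ and suppose that $\pp$ is minimal in the support of $C/B$. Then $\pp$ is small. From $\depth C_\pp\geq1$ and $\depth B_\pp\geq2$ we get $\depth(C/B)_\pp\geq1$. This is impossible for a non-zero module of finite length.
\end{proof}

\begin{lem}\label{L:adj}
Let $N$ be a $\Pi$-face, $\Pi\neq0$, and let $v,w\in N^T$. Then $v$ and $w$ lie in a common $\lambda$-face for some $\lambda\in\Pi$ if and only if the differences $a(v)-a(w)$, $a\in H_T^*(N)$, have a common divisor of positive degree. In this case $\lambda$ is such a divisor.
\end{lem}

\begin{proof}
If the points lie in a common $\lambda$-face, then $a(v)$ and $a(w)$ agree after restriction to $T_\lambda$. Conversely, let $\pp$ be a prime of height one containing all the differences. By \eqref{Eq:loc}, applied to $N$, the two points lie in the same component of the fixed point set of $T_{\Pi(\pp)}$ in $N$. This component is either a $\lambda$-face with $\lambda\in\Pi$ or a component of $N^T$.
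\end{proof}

\section{Fixed point sets in positive curvature}\label{S:curv}

We shall use the following results on a closed positively curved manifold $M^n$ with an isometric torus action.

By theorems of Berger and Sugahara, the torus has a fixed point if $n$ is even, and a subtorus of codimension at most one has a fixed point if $n$ is odd (see \cite{GS}). By Frankel's theorem \cite{Fr}, closed totally geodesic submanifolds of codimensions $k_1$ and $k_2$ intersect if $k_1+k_2\leq n$.

\begin{thm}[Connectedness lemma, \cite{Wi}]\label{T:conn}
Let $N_1,N_2\subset M$ be closed totally geodesic submanifolds of codimensions $k_1\leq k_2$. Then $N_1\hookrightarrow M$ is $(n-2k_1+1)$-connected. If $k_1+k_2\leq n$, then $N_1\cap N_2\hookrightarrow N_2$ is $(n-k_1-k_2)$-connected.
\end{thm}

\begin{thm}\label{T:fix}
Let $M$ be orientable, and let $F$ be a fixed point component of an effective isometric action of a torus $H$.
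\begin{enumerate}
\item \cite{Ni} If $\rank H\geq4$, then $F$ is standard.
\item \cite[Theorem B]{NW} If $\rank H=3$, then $F$ is standard or has the rational cohomology ring of $S^2\times\HP^j$ for some $j\geq1$.
\end{enumerate}
\end{thm}

In the last case we say that $F$ is of \emph{product type}.

We also need two facts about finite sets in real projective space. The Sylvester--Gallai theorem states that if such a set is not collinear, then some line contains exactly two of its points. The second fact is a consequence, whose short proof we recall.

\begin{lem}[Edelstein--Kelly \cite{EK}]\label{L:EK}
Let $S_1,S_2,S_3$ be disjoint non-empty finite sets such that every line meeting two of them meets the third. Then their union spans a projective space of dimension at most three.
\end{lem}

\begin{proof}
Suppose not, and project from a line $L$ through a point of $S_1$ and a point of $S_2$. By the Sylvester--Gallai theorem there is a $3$-space containing $L$ in which the given points off $L$ lie in exactly two planes through $L$. By hypothesis each of these planes contains points off $L$ from at least two of the sets. So we can choose points off $L$, one in each plane, from different sets. The line joining them contains no third point, a contradiction.
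\end{proof}

\section{Odd dimensions}\label{S:odd}

In this section $M$ is closed, simply-connected, positively curved and of odd dimension, and $T$ acts effectively and isometrically. Call a $\Pi$-face \emph{large} if $\rank T_\Pi\geq3$. By Theorem \ref{T:fix}, a large face $N$ is a rational homology sphere of odd dimension. Hence the fixed point set of any subtorus in $N$ is empty or connected. By the Gysin sequence and localization, one of the following holds.
\begin{itemize}
\item $N^T\neq\emptyset$, and $H_T^*(N)$ is free of rank two and embeds in $H_T^*(N^T)$.
\item $N^T=\emptyset$, and $H_T^*(N)=R/(\prod_i\ell_i^{m_i})$ with pairwise independent linear forms $\ell_i\in\Pi$. Then $N$ contains exactly one $\ell_i$-face $C_i$, we have $H_T^*(C_i)=R/(\ell_i^{m_i})$, and $H_T^*(N)$ embeds in $\prod_iH_T^*(C_i)$.
\end{itemize}

\begin{prop}\label{P:odd}
If $\dim A\geq5$ and $\depth A\geq4$, then $M$ is a rational homology sphere.
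\end{prop}

\begin{proof}
Let $\mathcal C$ be the finite set consisting of the components of $M^T$ and of all $\ell$-faces without $T$-fixed points, for varying $\ell$. As $r\geq5$, these are large faces, and every large face contains one of them. Put $W=\prod_{C\in\mathcal C}H_T^*(C)$. For a large prime $\pp$, the factors which survive in $W_\pp$ are those for which $C$ lies in a $\Pi(\pp)$-face. By \eqref{Eq:loc} and the list above, Lemma \ref{L:depth} applies to $A\to W$.

Call two members of $\mathcal C$ \emph{linked} if they lie in a common large face. The characteristic function of a connected component of the resulting graph lies in $A_\pp$ for all large $\pp$, by \eqref{Eq:loc}. So it lies in $A^0=\QQ$, and the graph is connected.

Suppose first that $M^T$ has a component $F$. In a large face containing $F$ all fixed point sets of subtori are connected and contain $F$. Hence $F$ is linked to no other member, and $\mathcal C=\{F\}$. Then $A^{\mathrm{even}}=R$, and $A^{\mathrm{odd}}$ is isomorphic to an ideal of $R$. This ideal is the intersection of its localizations at large primes, all of which are principal. So it is the intersection of its localizations at primes of height one, and therefore it is principal. Thus $A$ is free of rank two, and $\dim H^*(M)=2$.

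Now suppose that $M^T=\emptyset$. Then $r\geq\dim A+1\geq6$. Each $C\in\mathcal C$ is an $\ell_C$-face with $H_T^*(C)=R/(\ell_C^{m_C})$. If $C\neq C'$ are linked, the connectedness of fixed point sets in large faces shows that $\ell_C$ and $\ell_{C'}$ are independent, and that $C$ and $C'$ lie in a common $\langle\ell_C,\ell_{C'}\rangle$-face. If $C$ is linked to both $C'$ and $C''$, all three therefore lie in one $\langle\ell_C,\ell_{C'},\ell_{C''}\rangle$-face, which is large since $r-3\geq3$. So linking is transitive, and any two members of $\mathcal C$ are linked.

It follows that for large $\pp$ there is at most one $\Pi(\pp)$-face, so that $R_\pp\to A_\pp$ is onto. The image of $R$ in $W$ is $B=R/(\prod_C\ell_C^{m_C})$, which has depth $r-1\geq4$. Lemma \ref{L:depth}, applied to $B$, gives $A=B$. By the Eilenberg--Moore spectral sequence, $\dim H^*(M)\leq\dim\operatorname{Tor}^R(A,\QQ)=2$.
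\end{proof}

For rationally elliptic manifolds we use localization in rational homotopy instead, in the tradition of \cite{AH}.

\begin{prop}\label{P:ell}
If $M$ is rationally elliptic, $r\geq5$ and $M^T\neq\emptyset$, then $M$ is a rational homology sphere.
\end{prop}

\begin{proof}
Let $(R\otimes\Lambda V,d)$ be a relative Sullivan model of the Borel fibration whose fibre is the minimal model of $M$. Then $\dim V<\infty$. A fixed point $v$ gives a retraction $\varepsilon$ onto $R$, and we choose $V$ in its kernel. The linear part $d_0$ of $d$ makes $R\otimes V$ a complex of $R$-modules. Its matrix entries have positive degree, by minimality.

We first show that $d_0V^{\mathrm{even}}=0$. Let $J$ be the ideal generated by $V^{\mathrm{odd}}$, and put $S=(R\otimes\Lambda V)/(J+dJ)$. The algebra $S\otimes_R\QQ$ is finite-dimensional, by Halperin's theorem on the pure algebra associated with an elliptic one \cite{Hal}. Hence $S$ is finite over $R$. Let $y$ belong to a basis of $V^{\mathrm{odd}}$. The $R$-linear even derivation $\xi=d\,\partial_y+\partial_y\,d$ commutes with $d$ and preserves $J$, so it descends to $S$. A derivation of a finite-dimensional commutative algebra over a field of characteristic zero preserves each maximal ideal. Applying this over the fraction field of $R$ gives $\varepsilon(\xi x)=0$ for $x\in V^{\mathrm{even}}$. But $\varepsilon(\xi x)$ is the coefficient of $y$ in $d_0x$.

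So the complex reduces to a single map $\varphi\colon R\otimes V^{\mathrm{odd}}\to R\otimes V^{\mathrm{even}}$. Its cohomology is the equivariant rational homotopy of $(M,v)$. The localization theorem for this invariant \cite[Section 3.3]{AP} states that, after localization at $\pp$, it agrees with that of $(N,v)$, where $N$ is the $\Pi(\pp)$-face through $v$. If $\pp$ is large, the model of $N$ is $R\otimes\Lambda(y')$ with $y'$ closed and of odd degree. Therefore $\varphi$ is onto at all large primes, and its kernel has rank one.

Put $q=\dim V^{\mathrm{even}}$. Then $\varphi$ is a $q\times(q+1)$ matrix. If $q\geq1$, its maximal minors generate a proper ideal, which has height at most two \cite{EN}. Then $\dim\coker\varphi\geq r-2\geq3$, a contradiction. Hence $q=0$ and $\dim V=1$.
\end{proof}

\section{Faces of product type}\label{S:prod}

In this section $M$ is closed, simply-connected, positively curved and of even dimension, and $T$ acts effectively and isometrically with $r\geq5$. No assumption on $A$ is made.

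\begin{prop}\label{P:prod}
Every $\Pi$-face with $\dim\Pi\leq2$ is standard.
\end{prop}

By Theorem \ref{T:fix} we may assume that $r=5$, and we only have to exclude faces of product type with $\dim\Pi=2$. We begin by describing them.

\begin{lem}\label{L:prod}
Let $N$ be a $\Pi$-face of product type, $\dim\Pi=2$. A generator of $H^2(N)$ has a unique lift $u\in H^2_T(N)$ with $u^2\in R$. It satisfies $u^2=\ell^2$ for some $0\neq\ell\in\Pi$. Moreover:
\begin{enumerate}
\item Every $\ell$-face in $N$ is a $2$-sphere with two fixed points, at which $u$ takes the values $\pm\ell$. In particular, $N^T$ is finite.
\item Let $x\in H^4_T(N)$, $v,w\in N^T$ and $\lambda\in\Pi\setminus\QQ\ell$. Then $x(v)-x(w)\equiv c\lambda^2\pmod\ell$ with $c\in\QQ$. If $x$ is non-zero in $H^4(N)$ and $v,w$ lie in different $\ell$-faces, then $c\neq0$.
\item Two points $v,w\in N^T$ satisfy $u(v)=u(w)$ if they lie in a common $\lambda$-face with $\lambda\in\Pi\setminus\QQ\ell$. Conversely, if $u(v)=u(w)$, they lie in a common $\lambda$-face for some $\lambda\in\Pi$.
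\item At each $v\in N^T$ the face $N$ has weights $\mu,\mu'$ such that $\ell,\mu,\mu'$ are pairwise independent.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the generators of $H^*(N)$ to classes $u,y\in H^*_{T/T_\Pi}(N)$ of degrees two and four. The monomials $y^i$ and $uy^i$, $0\leq i\leq j$, form an $R$-basis of $H_T^*(N)$. As $u^2$ vanishes in $H^*(N)$, completing the square gives $u^2\in\Sym\Pi$, and the condition $u^2\in R$ determines the lift. Evaluation at a fixed point gives $u^2=\ell^2$ with $\ell\in\Pi$. Thus $H_T^*(N)$ is free over $R[u]/(u^2-\ell^2)$.

Let $\Pi_1\subset\Pi$ be a subspace of dimension at most one containing $\ell$, and let $L$ be the fraction field of $R/(\Pi_1)$. By localization,
\[
H_T^*(N)\otimes_RL=\prod_EH^*(E)\otimes L,
\]
where $E$ runs through the $\Pi_1$-faces in $N$. This ring is free over the local ring $L[u]/(u^2)$, and hence so is each factor. Therefore $u$ gives a non-zero class of square zero in $H^2(E)$. Since $E$ is standard, it is a $2$-sphere. If $\ell=0$, this applies both to a component of $N^T$ and to the strictly larger face belonging to one of its weights, which is absurd. So $\ell\neq0$. For an $\ell$-face $E$ we obtain $H_T^*(E)=R[u]/(u^2-\ell^2)$, which proves (1).

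For (2) write $x=ay+bu+e$ with $a\in\QQ$ and $b,e\in R$. Then $x(v)-x(w)\equiv a(y(v)-y(w))$ modulo $\ell$, and $y(v)-y(w)$ is a quadratic form in $\ell$ and $\lambda$. As $u$ and $y$ generate the displayed product for $\Pi_1=\QQ\ell$, the values of $y$ modulo $\ell$ distinguish the $\ell$-faces.

Part (3) follows from Lemma \ref{L:adj}. Indeed, $u(v)-u(w)\in\{0,\pm2\ell\}$, and if it vanishes, then $y(v)-y(w)$ divides all differences.

If (4) fails, some $\mu$-face $E$ through $v$, with $\mu\notin\QQ\ell$, has codimension two in $N$. As $\dim N\geq6$, the inclusion $E\hookrightarrow N$ is $3$-connected, so $u$ is non-zero in $H^2(E)$. On the other hand $H_T^*(E)$ embeds in the equivariant cohomology of the finite set $E^T$, on which $u$ is constant by (3). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:prod}]
Let $N$, $\Pi$, $u$, $y$ and $\ell$ be as in the lemma and its proof. Put $f=\dim N\geq6$ and $H=T_\Pi$, and let $\hh$ be the Lie algebra of $H$. Steps 1 and 2 adapt arguments of \cite{NW}.

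\emph{Step 1. Extending $u$ and $y$.} The weights of the $3$-torus $H$ on the normal space of $N$ span $\hh^*$. By the Sylvester--Gallai theorem, some plane in $\hh^*$ contains exactly two lines of weights, spanned by $\alpha$ and $\beta$, say. Let $N_\alpha$, $N_\beta$ and $M'$ be the fixed point components through $N$ of the subtori of $H$ with Lie algebras $\ker\alpha$, $\ker\beta$ and $\ker\alpha\cap\ker\beta$. Then $\dim M'=\dim N_\alpha+\dim N_\beta-f$. Assume that $\dim N_\alpha\leq\dim N_\beta$. By Theorem \ref{T:conn}, $N_\alpha\cap N_\beta=N$ and $N\hookrightarrow N_\alpha$ is $f$-connected. Thus $H^i_T(N_\alpha)\cong H^i_T(N)$ for $i\leq4$. We regard $u$ and $y$ as classes on $N_\alpha$, where $u^2=\ell^2$ still holds. Note that $N_\alpha$ is a $\Pi_\alpha$-face for a $3$-dimensional space $\Pi_\alpha\supset\Pi$.

\emph{Step 2. If $w\in N_\alpha^T\setminus N$, then $y(w)|_\hh\neq0$.} Let $\nu$ be the normal bundle of $N_\alpha$ in $M'$. Write its equivariant first Pontryagin class as $p=ay+bu+e$ with $a\in\QQ$ and $b,e\in R$. At every fixed point $u=\pm\ell$ vanishes on $\hh$, and at $v\in N^T$ so does $y$. If also $y(w)|_\hh=0$, then
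\[
p(w)|_\hh=p(v)|_\hh\in\QQ\beta^2 .
\]
The left hand side is the sum of the squares of the $H$-weights of $\nu_w$. So all these weights vanish on $\ker\beta$. The fixed point component of $\ker\beta$ in $M'$ through $w$ therefore has dimension at least $\rank\nu=\dim N_\beta-f\geq\dim N_\alpha-f$. By Frankel's theorem it meets $N_\beta$, so it equals $N_\beta$. Hence $w\in N_\alpha\cap N_\beta=N$, contrary to assumption.

\emph{Step 3. Differences of $y$ are multiples of squares.} Call $w\in N_\alpha^T$ \emph{special} if its $\ell$-face is a $2$-sphere on which $u$ is a non-zero class in ordinary cohomology. All points of $N^T$ are special. Let $w$ be special, and let $\lambda\notin\QQ\ell$ be a weight of $N_\alpha$ at $w$. The $\langle\ell,\lambda\rangle$-face through $w$ has dimension greater than two and carries a non-zero class of degree two with square zero. So it is of product type, and Lemma \ref{L:prod} applies to it with the same $u$ and $\ell$. Consequently every fixed point $w'$ in the $\lambda$-face through $w$ is isolated and special, and
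\begin{equation}\label{Eq:sq}
u(w')=u(w),\qquad y(w')-y(w)\equiv c\lambda^2\pmod\ell\quad\text{with }c\in\QQ .
\end{equation}
If $w\in N$ and $w'\neq w$, then $c\neq0$. For $w'\notin N$ this follows from Step 2, since $\ell$ and $y(w)$ vanish on $\hh$. For $w'\in N$ it follows from Lemma \ref{L:prod}(1) and (2), since $u(w')=u(w)$.

\emph{Step 4. The contradiction.} Fix $v\in N^T$. The weights of $N_\alpha$ at $v$ span $\Pi_\alpha$, so two of them span a plane $\Pi'$ not containing $\ell$. Let $N'$ be the $\Pi'$-face through $v$. We choose independent weights $\mu,\mu'$ of $N'$ at $v$. If $N'$ is of product type, we choose them as in Lemma \ref{L:prod}(4) for $N'$. The $\mu$-face and the $\mu'$-face through $v$ have Euler characteristic at least two, so they contain fixed points $w\neq v$ and $w'\neq v$, respectively.

The points $w$ and $w'$ lie in a common $\lambda$-face with $\lambda\in\Pi'$. If $N'$ is standard, this follows from Lemma \ref{L:adj}, as $H_T^*(N')$ has a single generator over $R$. Otherwise it follows from Lemma \ref{L:prod}(3) for $N'$. By \eqref{Eq:sq}, $y(w)-y(w')$ is a multiple of a square modulo $\ell$. But Step 3 also gives
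\[
y(w)-y(w')\equiv c\mu^2-c'\mu'^2\pmod\ell,\qquad cc'\neq0,
\]
and this quadratic form has rank two modulo $\ell$.
\end{proof}

\section{Reconstruction from faces}\label{S:rec}

The result of this section does not involve curvature.

\begin{thm}\label{T:rec}
Let a torus $T$ of rank $r\geq5$ act smoothly and effectively on a closed connected orientable manifold $M$ of even dimension. Suppose that
\begin{enumerate}
\item every $\Pi$-face with $\dim\Pi\leq2$ is standard;
\item $A$ embeds in $H_T^*(M^T)$ and is the intersection of the modules $A_\pp$ with $\hgt\pp=1$.
\end{enumerate}
Then $A$ is free and $M$ is standard.
\end{thm}

Throughout the proof $\Pi$ has dimension at most two. Let $F_1,\dots,F_s$ be the components of $M^T$. We write $H^*(F_i)=\QQ[z_i]/(z_i^{k_i})$ and put $k=\sum_ik_i=\chi(M)$.

\subsection{Contact between fixed point components}

For a $\Pi$-face $N$ let $y\in H^*_{T/T_\Pi}(N)$ lift the generator of $H^*(N)$, and let $\delta(N)$ be its degree. (For a point we take $y=0$.) Then $y$ generates $H_T^*(N)$ over $R$, and
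\begin{equation}\label{Eq:four}
\delta(N)\leq4\qquad\text{if }\chi(N)\geq3 .
\end{equation}
For $F_i\subset N$ write $y|_{F_i}=y_i+y_{ii}z_i+\cdots$ with coefficients in $\Sym\Pi$. For $i\neq j$ put $y_{ij}=y_i-y_j$. We call $(i,j)$ a \emph{pair} if $i\neq j$, or if $i=j$ and $k_i\geq2$. Over the fraction field of $R$ the class $y$ generates the cohomology of $N^T$. So $y_{ij}\neq0$ for all pairs in $N$.

If $N$ is a $\lambda$-face, then $y_{ij}$ is a multiple of a power of $\lambda$. Let $P_{ij}$ be the product of these powers, taken over all lines $\QQ\lambda$ such that $F_i$ and $F_j$ lie in a common $\lambda$-face. It is defined up to a constant. By a \emph{factor} of $P_{ij}$ we always mean a linear factor. Let $P^\Pi_{ij}$ be the product of those factors which lie in $\Pi$, with multiplicities. We put
\[
D_{ij}=\deg P_{ij}\quad(i\neq j),\qquad D_{ii}=\deg P_{ii}+\deg z_i,
\]
and define $D_{ij}^\Pi$ in the same way from $P_{ij}^\Pi$.

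\begin{lem}\label{L:local}
Let $(i,j)$ be a pair. If $F_i$ and $F_j$ lie in the same $\Pi$-face $N$, then $y_{ij}$ equals $P^\Pi_{ij}$ up to a non-zero constant, and $D^\Pi_{ij}=\delta(N)$. Otherwise $D^\Pi_{ij}=0$.
\end{lem}

\begin{proof}
The second statement is clear. For $a\in H_T^*(N)$ define $a_{ij}$ in the same way as $y_{ij}$. Since $a$ is a polynomial in $y$, the elements $a_{ij}$ form the ideal $(y_{ij})$. We compute this ideal at a prime $\pp$ of height one by applying \eqref{Eq:loc} to $N$. It is the unit ideal unless $\pp=(\lambda)$ with $\lambda\in\Pi$ and $F_i,F_j$ lie in a common $\lambda$-face. In that case it is generated by the power of $\lambda$ which occurs in $P_{ij}$. The claim follows by unique factorization.
\end{proof}

\begin{lem}\label{L:D}
Any two components $F_i,F_j$ lie in a common $\lambda$-face. The number $D=D_{ij}$ is the same for all pairs.
\end{lem}

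\begin{proof}
Join $i$ and $j$ if $F_i$ and $F_j$ lie in a common $\lambda$-face for some $\lambda$. By assumption (2) and \eqref{Eq:loc}, the characteristic function of a connected component of this graph lies in $A$. So the graph is connected. If $j$ is joined to $i$ and to $l\neq i$, all three components lie in one $\Pi$-face. Then $D_{il}^\Pi>0$ by Lemma \ref{L:local}, so $i$ is joined to $l$. This proves the first claim.

Now let $i\neq j$ and $\lambda\mid P_{ij}$. For any pair $(a,b)$ we have
\begin{equation}\label{Eq:sum}
D_{ab}=D_{ab}^\lambda+\sum_{\Pi\ni\lambda}\big(D_{ab}^\Pi-D_{ab}^\lambda\big),
\end{equation}
where the sum is over all planes containing $\lambda$. Whenever $\lambda\in\Pi$, the components $F_i$ and $F_j$ lie in the same $\Pi$-face. Lemma \ref{L:local} gives $D_{il}^\Pi=D_{jl}^\Pi$ for $l\notin\{i,j\}$, and $D_{ii}^\Pi=D_{ij}^\Pi$ if $k_i\geq2$. Hence $D_{il}=D_{jl}$ and $D_{ii}=D_{ij}$, which proves the second claim.
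\end{proof}

\subsection{A single generator}

\begin{prop}\label{P:gen}
The module $A$ is free. If $k\geq2$, it has a basis $1,x,\dots,x^{k-1}$ with $\deg x=D$, and $x_{ij}$ is a non-zero constant multiple of $P_{ij}$ for every pair.
\end{prop}

\begin{proof}
For $\ba=(a_1,\dots,a_s)$ with $0\leq a_i\leq k_i$ put $W_\ba=\prod_iR[z_i]/(z_i^{a_i})$ and $|\ba|=\sum_ia_i$. Let $A_\ba\subset W_\ba$ be the reflexive hull of the image of $A$, that is, the intersection of its localizations at primes of height one. By assumption (2), $A_{(k_1,\dots,k_s)}=A$. Let $\bb$ arise from $\ba$ by raising $a_j$ by one, and put $Q=\prod_iP_{ij}^{a_i}$. We claim that
\begin{equation}\label{Eq:ses}
0\longrightarrow R\cdot Qz_j^{a_j}\longrightarrow A_\bb\longrightarrow A_\ba\longrightarrow0
\end{equation}
is exact. Here $Qz_j^{a_j}$ lies in the $j$-th factor of $W_\bb$.

Let $\pp$ have height at most two. By \eqref{Eq:loc}, the image of $A_\pp$ in $(W_\ba)_\pp$ is the product, over the $\Pi(\pp)$-faces $N$, of the rings
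\[
R_\pp[y]\Big/\Big(\prod_{F_i\subset N}(y-y_i)^{a_i}\Big).
\]
It is free, so it equals $(A_\ba)_\pp$. Thus $(A_\bb)_\pp\to(A_\ba)_\pp$ is onto. Its kernel is generated by the polynomial $\prod(y-y_i)^{a_i}$ for the face containing $F_j$. In $W_\bb$ this element is $\prod_{F_i\subset N}y_{ji}^{a_i}\,z_j^{a_j}$, which by Lemma \ref{L:local} is a unit of $R_\pp$ times $Qz_j^{a_j}$.

It follows that \eqref{Eq:ses} is exact except possibly on the right, and that the cokernel $C$ is supported in codimension at least three. By induction on $|\ba|$ we may assume that $A_\ba$ is free. Let $J$ be the image of $A_\bb$, and suppose that $\pp$ is minimal in the support of $C$. Then $R_\pp$ has depth at least three and $(A_\bb)_\pp$ has depth at least two. So $\depth J_\pp\geq2$, whence $\depth C_\pp\geq1$, which is impossible. This proves the claim, and $A_\bb$ is free as well.

By Lemma \ref{L:D}, $Qz_j^{a_j}$ has degree $|\ba|D$. Hence $A$ has a basis in degrees $0,D,\dots,(k-1)D$, and it maps onto every $A_\ba$. Let $x$ be the basis element of degree $D$. If $|\ba|=2$, then $A_\ba$ is generated in degrees $0$ and $D$, so $1,x$ is a basis of it. In view of \eqref{Eq:ses} this says that $x_{ij}$ is a non-zero constant multiple of $P_{ij}$. But then $\prod_i(x-x_i)^{a_i}$ generates the kernel in \eqref{Eq:ses} for every $\ba$. So $x$ generates $A$.
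\end{proof}

\subsection{The degree of the generator}

By Proposition \ref{P:gen}, $H^*(M)=\QQ[x]/(x^k)$. To finish the proof of Theorem \ref{T:rec} we assume that
\[
k\geq3\qquad\text{and}\qquad D\geq6,
\]
and derive a contradiction. For $i\neq j$ we normalize $P_{ij}=x_i-x_j$, and we let $U_{ij}$ be the span of the factors of $P_{ij}$.

\begin{lem}\label{L:noniso}
We have $k_i\leq2$ for all $i$, and hence $s\geq2$. If $k_i=2$ and $j\neq i$, then $\dim U_{ij}\leq3$ and all factors of $P_{ii}$ lie in $U_{ij}$.
\end{lem}

\begin{proof}
If $k_i\geq3$, then $D^\Pi_{ii}\leq4$ for all $\Pi$ by \eqref{Eq:four}. Since any two factors of $P_{ii}$ lie in a plane, this forces $D\leq4$.

Let $k_i=2$ and $\lambda\mid P_{ij}$. For all $\Pi\ni\lambda$ we have $D^\Pi_{ii}=D^\Pi_{ij}\leq4$, again by \eqref{Eq:four}. If $D_{ij}^\lambda=4$, then \eqref{Eq:sum} gives $D=4$. So $\lambda$ is a simple factor of $P_{ij}$, it does not divide $P_{ii}$, and $\deg z_i=2$. Moreover, a plane through $\lambda$ contains either no further factor of $P_{ij}$ and no factor of $P_{ii}$, or exactly one of each. In particular, the factors of $P_{ii}$ lie in $U_{ij}$.

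Suppose that $\dim U_{ij}\geq4$. Fix a factor $\lambda_1$ of $P_{ij}$ and apply the Sylvester--Gallai theorem to the other factors modulo $\lambda_1$. We obtain a $3$-dimensional space which contains exactly three factors $\lambda_1,\lambda_2,\lambda_3$ of $P_{ij}$ and is spanned by them. The plane $\langle\lambda_1,\lambda_2\rangle$ contains a factor $\omega$ of $P_{ii}$. Then $\langle\lambda_3,\omega\rangle$ contains a second factor of $P_{ij}$, which must be $\lambda_1$ or $\lambda_2$. So $\omega$ is proportional to $\lambda_1$ or $\lambda_2$, a contradiction.
\end{proof}

\begin{lem}\label{L:rankfour}
We have $\dim U_{ij}\leq4$ for all $i\neq j$.
\end{lem}

\begin{proof}
Suppose that $\dim U_{ij}\geq5$. By Lemma \ref{L:noniso}, $k_i=k_j=1$, so $s\geq3$.

Assume first that $P_{il}$ is not proportional to $P_{ij}$ for some $l\neq i,j$. Dividing $P_{ij}+P_{jl}+P_{li}=0$ by the greatest common divisor gives a relation $Q_1+Q_2+Q_3=0$ between non-constant, pairwise coprime products of linear forms. The prime ideal generated by factors of two of them contains the third, and hence one of its factors. By Lemma \ref{L:EK}, the factors of $Q_1Q_2Q_3$ span a space $U$ of dimension at most four.

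Let $\lambda$ be a factor of the common divisor. Choose a factor $\mu\notin\QQ\lambda$ of $Q_1Q_2Q_3$ and put $\Pi=\langle\lambda,\mu\rangle$. The three components lie in one $\Pi$-face. By Lemma \ref{L:local}, $Q_1$, $Q_2$ and $Q_3$ have the same positive number of factors in $\Pi$. As they are coprime, $\Pi\subset U$. Thus $U_{ij}\subset U$, a contradiction.

It remains to treat the case in which $x_l=x_i+c_lP$ for all $l$, where $P=P_{ij}$ and the $c_l\in\QQ$ are distinct. By Lemma \ref{L:noniso} all $F_l$ are points. For each factor $\lambda$ of $P$ there is a $\lambda$-face $E_\lambda$ containing all of them. Every weight at $F_l$ is a factor of $P$, since its face contains a second fixed point. So the tangent space at $F_l$ is the direct sum of those of the $E_\lambda$.

The generator of $H^*_T(E_\lambda)$ takes values $y_l=y_i+b_l\lambda^\kappa$ with $b_l\in\QQ$, where $\lambda^\kappa$ is the exact power of $\lambda$ dividing $P$. On $E_\lambda$ we have $x=g(y)$ for a polynomial $g$ over $R$. Hence $c_lP/\lambda^\kappa\equiv b_l\,g'(y_i)$ modulo $\lambda$, and $(b_l)$ is proportional to $(c_l)$.

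Put $\gamma_l=\prod_{l'\neq l}(c_l-c_{l'})$. Let $N$ be $M$ or one of the $E_\lambda$, and let $e_l(N)$ be its equivariant Euler class at $F_l$. The first $k-1$ powers of the generator, starting with $1$, have integral zero over $N$ for degree reasons. The localization formula for these integrals gives
\[
\sum_lc_l^{\,p}/e_l(N)=0\qquad(0\leq p\leq k-2).
\]
By Vandermonde, $e_l(N)/\gamma_l$ is independent of $l$. Now $e_l(M)=\pm\prod_\lambda e_l(E_\lambda)$, with at least two terms in the product. So $|\gamma_l|$ is independent of $l$. Renumber so that $c_1<\dots<c_k$. Then the signs of the $\gamma_l$ alternate, and the equations for $p=0$ and $p=1$ read $\sum(-1)^l=0$ and $\sum(-1)^lc_l=0$. The first says that $k$ is even, and then the second is false.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:rec}]
Choose $i\neq j$ such that $U=U_{ij}$ has maximal dimension. The weights at $F_i$ span all linear forms, because the action is effective. Since $\dim U\leq4<r$, there is a weight $\lambda\notin U$ at $F_i$. Let $E$ be the $\lambda$-face through $F_i$. If $E^T=F_i$, then $k_i=\chi(E)=2$ and $\delta(E)>\deg z_i$. This gives $\lambda\mid P_{ii}$, contrary to Lemma \ref{L:noniso}. So $\lambda\mid P_{il}$ for some $l\neq i,j$.

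Since $P_{lj}\equiv P_{ij}\not\equiv0$ modulo $\lambda$, the factors of $P_{lj}$ lie in $U+\QQ\lambda$. The same then holds for $P_{il}=P_{ij}-P_{lj}$.

We claim that no factor $\mu$ of $P_{il}$ lies in $U$. Suppose one does. If $\mu\nmid P_{ij}$, then $P_{lj}\equiv P_{ij}\not\equiv0$ modulo $\mu$. So $P_{lj}$, and with it $P_{il}$, lies in $\Sym U$, which contradicts $\lambda\mid P_{il}$. If $\mu\mid P_{ij}$, the three components lie in one $\mu$-face. For $\Pi=\langle\lambda,\mu\rangle$, Lemma \ref{L:local} gives $D^\Pi_{il}-D^\mu_{il}=D^\Pi_{ij}-D^\mu_{ij}$. The left hand side is positive, while the right hand side vanishes because $\Pi\cap U=\QQ\mu$. This proves the claim.

Put $m=D/2\geq3$. As $P_{il}-P_{jl}=P_{ij}\in\Sym U$, we can now write
\[
P_{il}=c\prod_{p=1}^m(\lambda+a_p),\qquad P_{jl}=c\prod_{p=1}^m(\lambda+b_p),\qquad a_p,b_p\in U,\quad 0\neq c\in\QQ,
\]
and the coefficients of $\lambda^{m-1}$ and of $\lambda^{m-2}$ agree. So the $a_p$ and the $b_p$ have the same mean $\bar a$, and
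\[
\sum_p(a_p-\bar a)^2=\sum_p(b_p-\bar a)^2 .
\]
Comparing the kernels of these semi-definite forms shows that the $a_p-\bar a$ and the $b_p-\bar a$ span the same subspace $U'\subset U$. Then $P_{ij}$ is a polynomial in $\lambda+\bar a$ over $\Sym U'$ which lies in $\Sym U$. Hence $P_{ij}\in\Sym U'$, and $U'=U$. It follows that $U_{il}=U+\QQ\lambda$, which contradicts the choice of $U$.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

Let $T\subset G$ be a maximal torus. We have $H_T^*(M)=H_G^*(M)\otimes_{H^*(\B G)}R$, and $R$ is free of finite rank over $H^*(\B G)$. So depth, Krull dimension and freeness are the same for $G$ and $T$, and we may assume that $G=T$.

\begin{proof}[Proof of Theorem~\ref{T:A}]
In odd dimensions this is Proposition \ref{P:odd}. Let the dimension be even, and note that $r\geq\dim A\geq5$. For a large prime $\pp$, every $\Pi(\pp)$-face has its cohomology in even degrees,by Theorem \ref{T:fix}. Its equivariant cohomology is therefore free and embeds in that of its fixed point set. By \eqref{Eq:loc} and Lemma \ref{L:depth}, $A$ embeds in $H_T^*(M^T)$ and is the intersection of the free modules $A_\pp$ with $\pp$ large. Each of these is the intersection of its localizations at primes of height one. This is assumption (2) of Theorem \ref{T:rec}, and assumption (1) is Proposition \ref{P:prod}.
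\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By the theorems of Berger and Sugahara, a subtorus of rank at least five has a fixed point. So $\dim A\geq5$. Thus (1) implies (2), and (2) implies (4) by Theorem \ref{T:A}.

Assume (4). A simply-connected standard manifold is rationally elliptic, which gives (3). If $n$ is even, then $H^{\mathrm{odd}}(M)=0$ and $A$ is free. If $n$ is odd, then $A$ is free or of the form $R/(e)$. In each case (1) holds.

Finally, assume (3). If $n$ is odd, Proposition \ref{P:ell}, applied to a subtorus as above, gives (4). If $n$ is even, then $\chi(M)=\chi(M^T)>0$ by Theorem \ref{T:fix}. A rationally elliptic space of positive Euler characteristic has no cohomology in odd degrees \cite{Hal}. So the action is equivariantly formal, and (1) holds.
\end{proof}

\section{On the hypotheses}\label{S:ex}

\begin{example}[Rank]\label{E:sharp}
The positively curved homogeneous spaces $W^{24}=\mathrm F_4/\mathrm{Spin}(8)$ and $B^{13}=\SU(5)/\mathrm{Sp}(2)\cdot S^1$ are rationally elliptic and not standard. The transitive groups have rank four, and transitive actions are Cohen--Macaulay \cite{GM}. For $W^{24}$ both the depth and the Krull dimension equal four. So Theorem \ref{T:A} and the even-dimensional case of Theorem \ref{T:B} are optimal with respect to Krull dimension and rank, respectively.
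\end{example}

\begin{example}[Circle actions]\label{E:AW}
Let $H=\{\diag(z^p,z^q,z^{-p-q})\}\subset\SU(3)$ with $p,q>0$ coprime. Equip $W^7_{p,q}=\SU(3)/H$ with an invariant metric of positive curvature, and let $H$ act from the left. No permutation takes $(p,q,-p-q)$ to its negative, so the normalizer of $H$ is its centralizer. The fixed point set $N(H)/H$ is therefore a circle if $p\neq q$, and $\mathbb{RP}^3$ if $p=q$. Its total Betti number is two, whereas that of $W^7_{p,q}$ is four. So the action is not equivariantly formal; this is a special case of the results of \cite{Ca} on isotropy actions. As it has fixed points, it is not Cohen--Macaulay either. Hence \cite[Conjecture 1.1]{AZ} fails in odd dimensions even in its Cohen--Macaulay form.
\end{example}

\begin{example}[Alexandrov spaces]
The spherical join $W^6\ast S^{2m+1}$, where $W^6=\SU(3)/T^2$, is a positively curved Alexandrov space on which $\SU(3)\times\mathrm U(m+1)$ acts with cohomogeneity one and finite kernel. One of its singular normal fibres is an odd-dimensional sphere, so the action is Cohen--Macaulay by the criterion of \cite{AZ}. The rank is arbitrarily large, but the space is an iterated suspension of $W^6$ and is not standard. Thus neither theorem extends to Alexandrov spaces.
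\end{example}

\end{document}
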